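\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\reel}{Re}

\begin{document}
\title[Harmonic approximation on complex hypersurfaces]{Harmonic approximation on complex hypersurfaces and the Khavinson--Shapiro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

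\begin{abstract}
We give a criterion, in terms of the isotropic discs contained in the boundary of a Lie ball, for the closure of the harmonic polynomials on a complex algebraic hypersurface to have infinite codimension. We deduce the Khavinson--Shapiro conjecture, both for polynomial and for entire solutions and in any dimension $n\geq3$, for three classes of algebraic domains. The leading form of the boundary is allowed to change sign, and in two of the classes it may be harmonic.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This article deals with the analytic continuation of solutions of the Dirichlet problem in dimension $n\geq3$. On an ellipsoid, polynomial data have polynomial solutions and entire data have entire solutions. In \cite{KS}, D.~Khavinson and H.\,S.~Shapiro conjecture that each of these properties characterizes ellipsoids among bounded domains (cf.\ \cite{KL} for a survey). For a given domain, both statements are proved as soon as one finds a polynomial datum without an entire harmonic solution.

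Assume that the boundary is defined by a real polynomial $P$ of degree $d\geq3$, with leading form $P_d$. The main general result known to us is due to H.~Render \cite{Render}. It says that the datum $|x|^2$ has no polynomial solution if $P_d$ has a nonconstant nonnegative factor, and no entire solution if $P_d$ is definite. The first assertion rests on the theorem of Brelot and Choquet \cite{BC} on divisors of harmonic polynomials. Two questions are left aside by this approach:
\begin{itemize}
\item What can be said if all real factors of $P_d$ change sign?
\item What can be said if the datum $|x|^2$ does have a polynomial solution, as happens for $P=|x|^2-1+F$ with $F$ harmonic?
\end{itemize}
Constraints on the degrees of possible polynomial solutions are obtained in \cite{LR}. In the plane, various curves have been treated in \cite{CS}, and in \cite{HS,Lundberg} by means of finitely supported measures on the complexified curve which annihilate harmonic polynomials (``lightning bolts''). These measures come from the decomposition $f(z)+g(\ov z)$, which is special to the plane.

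We obtain annihilating measures in any dimension $n\geq3$, and we use them to answer both questions in the following cases.
\begin{enumerate}
\item There is no real $2$-plane on which $P_d$ is zero or a product of real linear forms. This is an open condition on $P_d$, and it is satisfied by irreducible forms which change sign (Example \ref{ex:open}).
\item $P=q-1+R$, where $q$ is a positive definite quadratic form, $R$ has degree $d$, and $\|R\|\leq c\|R_d\|^{(d-3)/(d-2)}$ for a suitable $c=c(q,d)>0$. This includes $q-1+\varepsilon R$ for \emph{any} $R$ of degree $d$ and any small $\varepsilon\neq0$.
\item $P=|x|^2-1+F$, where $F$ is any form of odd degree $d$ whose maximum on the unit sphere is smaller than the critical value beyond which the component of the origin in $\{P<0\}$ is unbounded.
\end{enumerate}
In each case, if $P$ is the reduced equation of (part of) the boundary of a bounded domain $\Omega$, we show that there is a ball such that the polynomial data whose solution extends harmonically to this ball form a subspace of infinite codimension (Theorem \ref{th:main}).

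The three cases follow from one criterion (Theorem \ref{th:criterion}). The boundary of the Lie ball is a union of discs contained in isotropic lines. If the hypersurface $X=\{P=0\}\subset\CC^n$ meets each of these discs, the restriction of harmonic functions to $X$ has closed range. If moreover $X$ meets one of them twice, this range has infinite codimension. Both facts are proved by rescaling near a disc, and by a uniqueness property of the limit.

\begin{remark*}
We do not prove the conjecture in full; Remark \ref{rem:limits} indicates what is missing. The integral formula of \S\ref{subsec:integral} is classical (cf.\ \cite{Morimoto}), the rescaling at an almost extremal point is in the spirit of Zalcman's lemma \cite{Zalcman}, and Lemma \ref{lem:unique} is a model case of the propagation of singularities along complex bicharacteristics (cf.\ \cite{Tsuno}).
\end{remark*}

\section{A review on harmonic functions in the Lie ball}
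We fix $n\geq3$. For $x,y\in\CC^n$ we set $x\cdot y=\sum x_jy_j$ and $|x|^2=x\cdot\ov x$. A holomorphic function is called \emph{harmonic} if it is killed by $\Delta=\sum\partial_{x_j}^2$. We denote by $\DD$ the open unit disc in $\CC$ and by $S^{n-1}$ the unit sphere in $\RR^n$.

\subsection{The Lie norm}
Let us set
\[
\cN=\{\xi\in\CC^n\mid \xi\cdot\xi=0,\ |\xi|^2=\tfrac12\}=\{\tfrac12(a+ib)\mid a,b\in\RR^n\text{ orthonormal}\}.
\]
The group $\mathrm{SO}(n)$ acts transitively on $\cN$, so $\cN$ is compact and connected. Its invariant probability measure $d\zeta$ is also invariant under $\zeta\mapsto e^{i\theta}\zeta$. Each $\xi\in\cN$ defines linear coordinates
\begin{equation}\label{eq:coord}
x=z\xi+w\ov\xi+y,\qquad z=2x\cdot\ov\xi,\quad w=2x\cdot\xi,\quad y\cdot\xi=y\cdot\ov\xi=0,
\end{equation}
in which $x\cdot x=zw+y\cdot y$ and $\Delta=4\partial_z\partial_w+\Delta_y$. The \emph{Lie norm} and the \emph{Lie ball} are
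\[
L(x)=\max_{\zeta\in\cN}|2x\cdot\ov\zeta|,\qquad B=\{x\in\CC^n\mid L(x)<1\}.
\]
In particular $|z|,|w|\leq L(x)$. For $x\neq0$ we set $\ecc(x)=|x\cdot x|/L(x)^2$.

\begin{lemma}\label{lem:Lie}
Let $\xi\in\cN$.
\begin{enumerate}
\item If $\zeta=\alpha\xi+\beta\ov\xi+\gamma$ is the decomposition \eqref{eq:coord} of $\zeta\in\cN$, then $|\beta|\leq1-|\alpha|$ and $|\gamma|^2\leq1-|\alpha|$.
\item If $x=t(\xi+w\ov\xi)$ with $t>0$ and $|w|\leq1$, then $L(x)=t$ and $\ecc(x)=|w|$. Any $x\neq0$ takes this form for a suitable $\xi$.
\item If $|w|<|z|$, then $L(z\xi+w\ov\xi+y)\leq|z|+|y|^2/(|z|-|w|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\alpha\beta+\gamma\cdot\gamma=0$ and $|\alpha|^2+|\beta|^2+2|\gamma|^2=1$. Hence $(|\alpha|+|\beta|)^2\leq1$ and $|\gamma|^2\leq\frac12(1-|\alpha|^2)\leq1-|\alpha|$, which is (1). For $x$ as in \eqref{eq:coord} and $a=(1-|\alpha|)^{1/2}$ we deduce
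\begin{equation}\label{eq:basic}
|2x\cdot\ov\zeta|=|z\ov\alpha+w\ov\beta+2y\cdot\ov\gamma|\leq|z|-(|z|-|w|)a^2+2|y|a.
\end{equation}
Maximizing with respect to $a$ gives (3). Taking $y=0$, and noting that equality holds for $\zeta=\xi$, gives the first part of (2). Lastly, any $x$ lies in the complexification of a real plane, so $x=z\xi+w\ov\xi$ for some $\xi$. Exchanging $\xi$ and $\ov\xi$ we can assume $|w|\leq|z|$, and multiplying $\xi$ by a phase we can assume $z>0$.
\end{proof}

The boundary of $B$ is thus the union of the discs $\{\xi+w\ov\xi\mid|w|\leq1\}$. The union of their boundary circles is the set $\Sigma=\{\lambda e\mid e\in S^{n-1},\ |\lambda|=1\}$.

\subsection{An integral formula and a growth estimate}\label{subsec:integral}
Let $H_m$ be the space of harmonic forms of degree $m$ and let $d_m$ be its dimension. We have
\[
\kappa(\lambda):=\sum_{m\geq0}d_m\lambda^m=\frac{1+\lambda}{(1-\lambda)^{n-1}},\qquad\text{hence}\quad d_m\geq\binom{m+n-2}{m}.
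\]
For $\zeta\in\cN$, the endomorphism $h\mapsto h(\zeta)(2x\cdot\ov\zeta)^m$ of $H_m$ has trace one. Its average over $\cN$ commutes with $\mathrm{SO}(n)$, which acts irreducibly on $H_m$. By Schur's lemma,
\begin{equation}\label{eq:repro}
h(x)=d_m\int_\cN h(\zeta)(2x\cdot\ov\zeta)^m\,d\zeta,\qquad\text{and so}\quad\int_\cN|2\xi\cdot\ov\zeta|^{2m}d\zeta=\frac1{d_m}
\end{equation}
(for the second formula take $h=(2x\cdot\ov\xi)^m$ and $x=\xi$). A harmonic function $u$ on $B$ is the locally uniform sum of its homogeneous components, which are harmonic. As $d\zeta$ is invariant under the circle, \eqref{eq:repro} gives
\begin{equation}\label{eq:Cauchy}
u(x)=\int_\cN u(s\zeta)\,\kappa(2x\cdot\ov\zeta/s)\,d\zeta\qquad(L(x)<s<1).
\end{equation}

\begin{definition}
We denote by $\cH$ the space of harmonic functions $u$ on $B$ such that
\[
\|u\|:=\sup\{(1-t)|u(t\xi)|\mid 0\leq t<1,\ \xi\in\cN\}<\infty.
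\]
\end{definition}
By \eqref{eq:Cauchy}, this norm dominates the uniform norm on any compact subset of $B$. Therefore $\cH$ is a Banach space.

\begin{proposition}\label{prop:growth}
For any $r<1$ there exists $C_r$ such that, for $u\in\cH$ and $x\in B\smallsetminus\{0\}$ with $\ecc(x)\leq r$,
\[
|u(x)|\leq C_r\|u\|/(1-L(x)).
\]
\end{proposition}

\begin{proof}
The constants $C$ below only depend on $n$ and $r$. Let us set $x_0=\xi+w\ov\xi$ with $|w|\leq r$, and $\lambda(\zeta)=2x_0\cdot\ov\zeta$. We differentiate \eqref{eq:Cauchy} at $x=tx_0$ with respect to $t$, and we then choose $s=(1+t)/2$. With $\tau=t/s$ we have $1-\tau\geq(1-t)/2$ and
\[
\Big|\frac{d}{dt}u(tx_0)\Big|\leq\frac{C\|u\|}{1-t}\int_\cN\frac{d\zeta}{|1-\tau\lambda(\zeta)|^n}\leq\frac{C\|u\|}{1-t}\int_\cN\frac{d\zeta}{(1-\tau|\lambda(\zeta)|)^{n-1}},
\]
the second inequality being obtained by averaging over $\zeta\mapsto e^{i\theta}\zeta$. According to \eqref{eq:basic} we have $|\lambda|\leq r+(1-r)|\alpha|$, where $|\alpha|=|2\xi\cdot\ov\zeta|$, so
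\[
1-\tau|\lambda|\geq(1-r)(1-\tau|\alpha|)\geq\tfrac12(1-r)(1-\tau^2|\alpha|^2).
\]
On the other hand, by \eqref{eq:repro},
\[
\int_\cN\frac{d\zeta}{(1-\tau^2|\alpha|^2)^{n-1}}=\sum_{m\geq0}\binom{m+n-2}{m}\frac{\tau^{2m}}{d_m}\leq\frac1{1-\tau^2}.
\]
The derivative is thus bounded by $C\|u\|/(1-t)^2$. We conclude by integrating, since $|u(0)|\leq\|u\|$.
\end{proof}

\section{Rescaling near an isotropic disc}\label{sec:rescaling}

\subsection{The limit equation}
Let $\varepsilon_k>0$ tend to $0$, and let $\xi_k\in\cN$ tend to $\xi$. We choose $g_k\in\mathrm{SO}(n)$ tending to the identity with $g_k\xi=\xi_k$. For $\sigma,w\in\CC$ and $\eta\in\CC^n$ with $\eta\cdot\xi=\eta\cdot\ov\xi=0$, we set
\[
\Phi_k(\sigma,w,\eta)=g_k\big((1-\varepsilon_k\sigma)\xi+w\ov\xi+\sqrt{\varepsilon_k}\,\eta\big).
\]
Note that the variable $w$ is not rescaled. We consider the convex open set
\[
U=\{(\sigma,w,\eta)\mid |w|<1,\ \delta>0\},\qquad\delta:=\reel\sigma-\frac{|\eta|^2}{1-|w|}.
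\]
By Lemma \ref{lem:Lie} we have, uniformly on compact subsets of $U$,
\begin{equation}\label{eq:Phi}
\Phi_k\to\xi+w\ov\xi,\qquad\ecc(\Phi_k)\to|w|,\qquad 1-L(\Phi_k)\geq\varepsilon_k(\delta-o(1)).
\end{equation}

Let $(u_k)$ be a bounded sequence in $\cH$. By \eqref{eq:Phi} and Proposition \ref{prop:growth}, the functions $\varepsilon_k\,u_k\circ\Phi_k$ are, for $k$ large, defined and uniformly bounded on any given compact subset of $U$. After extracting a subsequence, they converge locally uniformly to a holomorphic function $v$ on $U$. We call $v$ a \emph{rescaled limit} of $(u_k)$ along $(\varepsilon_k,\xi_k)$. It satisfies
\begin{equation}\label{eq:limit}
4\partial_\sigma\partial_wv=\Delta_\eta v,\qquad |v|\leq\frac{C_r\sup_k\|u_k\|}{\delta}\quad\text{for }|w|<r.
\end{equation}

\begin{lemma}\label{lem:unique}
A rescaled limit which vanishes on the slice $U\cap\{w=w_0\}$, for some $w_0\in\DD$, is identically zero.
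\end{lemma}

\begin{proof}
Let $v_j$ be the restriction of $\partial_w^jv$ to this slice. By the bound in \eqref{eq:limit} and the Cauchy inequalities in the variable $w$, we have $v_j(\sigma,\eta)\to0$ when $\sigma\to+\infty$ and $\eta$ is fixed. The equation gives $4\partial_\sigma v_{j+1}=\Delta_\eta v_j$. If $v_j=0$, then $v_{j+1}$ does not depend on $\sigma$, and therefore vanishes. By induction all $v_j$ are zero, and $U$ is connected.
\end{proof}

\subsection{The limit of a hypersurface}
Let $P\in\CC[x]$ and $X=\{P=0\}\subset\CC^n$. For $\xi\in\cN$ we set
\[
P^\xi(w)=P(\xi+w\ov\xi).
\]
After rescaling, $X$ becomes a union of slices, in the following sense.

\begin{lemma}\label{lem:slice}
Assume that $P^\xi\not\equiv0$ and $P^\xi(w_0)=0$ with $|w_0|<r<1$. Let $v$ be a rescaled limit of $(u_k)$ and let $(\sigma,w_0,\eta)\in U$. Then there exists a sequence $w_k\to w_0$ such that, for $k$ large, the point $x_k=\Phi_k(\sigma,w_k,\eta)$ satisfies
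\[
x_k\in X,\qquad\ecc(x_k)\leq r,\qquad \tfrac12\leq L(x_k)\leq1-\tfrac12\varepsilon_k\,\delta(\sigma,w_0,\eta).
\]
Moreover, $v(\sigma,w_0,\eta)=\lim_k\varepsilon_ku_k(x_k)$.
\end{lemma}

\begin{proof}
The polynomials $w\mapsto P(\Phi_k(\sigma,w,\eta))$ tend to $P^\xi$, so Hurwitz's theorem provides $w_k$. The other assertions follow from \eqref{eq:Phi} and from the locally uniform convergence to $v$.
\end{proof}

\section{Restriction of harmonic functions to a hypersurface}

\subsection{Admissible polynomials}
\begin{definition}\label{def:adm}
We say that $P\in\CC[x]$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] for every $\xi\in\cN$, the polynomial $P^\xi$ is not identically zero and has a zero in $\DD$;
\item[(b)] for some $\xi\in\cN$, it has at least two zeros in $\DD$, counted with multiplicity.
\end{enumerate}
We say that $P$ is \emph{admissible up to similarity} if $P(a+tx)$ is admissible for some $a\in\CC^n$ and $t>0$.
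\end{definition}

\begin{remark}\label{rem:open}
By Rouch\'e's theorem and the compactness of $\cN$, both Condition (a) and admissibility are open conditions on polynomials of bounded degree. For the same reason, if (a) holds, there exists $r<1$ such that each $P^\xi$ has a zero in $\{|w|<r\}$.
\end{remark}

\begin{theorem}\label{th:criterion}
Let $P\in\CC[x]$ be square-free and admissible up to similarity, and let $X=\{P=0\}$. Then,
\begin{enumerate}
\item the entire harmonic functions which vanish on $X$ form a finite dimensional space;
\item there exists a compact set $K\subset X$ such that the polynomials which are uniform limits on $K$ of harmonic polynomials form a subspace of infinite codimension in $\CC[x]$.
\end{enumerate}
\end{theorem}

By the Hahn--Banach theorem, (2) provides infinitely many complex measures on $K$ which annihilate the harmonic polynomials and are linearly independent on $\CC[x]$.

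\subsection{Proof of Theorem \ref{th:criterion}}
\subsubsection*{Step 1: reductions}
The maps $x\mapsto a+tx$ preserve harmonicity, so we can assume that $P$ is admissible. Let $\xi^o$ be as in (b). As $P$ is square-free, its restriction to a generic line of direction $\ov{\xi^o}$ has simple zeros. After a small generic translation, which is allowed by Remark \ref{rem:open}, we can thus assume that $P^{\xi^o}$ has two \emph{distinct} zeros $w',w''\in\DD$. We fix $r<1$ as in Remark \ref{rem:open} and such that $|w'|,|w''|<r$. Let us set
\[
Y=\{x\in X\mid\tfrac12\leq L(x)<1,\ \ecc(x)\leq r\},\qquad K=\ov Y.
\]
Let $\cC$ be the Banach space of functions $f$ on $Y$ such that $\|f\|_Y:=\sup_Y(1-L)|f|$ is finite. According to Proposition \ref{prop:growth}, restriction defines a bounded operator $T:\cH\to\cC$.

\subsubsection*{Step 2: $T$ has closed range and finite dimensional kernel}
Let $\cH_k\subset\cH$ consist of the functions which vanish to order at least $k$ at the origin. It is closed and has finite codimension. It is enough to show that $T$ is bounded below on some $\cH_k$.

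If this is not the case, there exist $u_k\in\cH_k$ with $\|u_k\|=1$ and $\|Tu_k\|_Y\to0$. We choose $t_k\in[0,1)$ and $\xi_k\in\cN$ with $(1-t_k)|u_k(t_k\xi_k)|\geq\frac12$. For $t<t'<1$, the Schwarz lemma applied to $\lambda\mapsto u_k(\lambda\xi_k)$ gives $|u_k(t\xi_k)|\leq(t/t')^k/(1-t')$. Hence $\varepsilon_k:=1-t_k$ tends to $0$. We can assume that $\xi_k\to\xi$ and that $(u_k)$ has a rescaled limit $v$ along $(\varepsilon_k,\xi_k)$. Since $\Phi_k(1,0,0)=t_k\xi_k$, we have $|v(1,0,0)|\geq\frac12$.

By (a), $P^\xi$ has a zero $w_0$ with $|w_0|<r$. For $(\sigma,w_0,\eta)\in U$, the points $x_k$ of Lemma \ref{lem:slice} belong to $Y$, and
\[
|v(\sigma,w_0,\eta)|=\lim_k\varepsilon_k|u_k(x_k)|\leq\lim_k\frac{2\|Tu_k\|_Y}{\delta(\sigma,w_0,\eta)}=0.
\]
Then $v=0$ by Lemma \ref{lem:unique}, a contradiction. This proves in particular (1), because an entire harmonic function restricts to an element of $\cH$.

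\subsubsection*{Step 3: the range of $T$ misses many polynomials}
Let $\mathcal P\subset\CC[x]$ be the space of polynomials whose restriction to $Y$ belongs to $T\cH$. Assume that $\CC[x]=\mathcal P+E$ for some finite dimensional space $E$ of polynomials. By Step 2, the operator
\[
\cH\oplus E\longrightarrow\cC,\qquad(u,p)\longmapsto(u+p)_{|Y},
\]
has closed range, and this range contains the restriction of every polynomial. In the coordinates \eqref{eq:coord} attached to $\xi^o$, let us consider
\[
f_k=k\,(w-w')\,z^k.
\]
On $B$ we have $(1-L)|f_k|\leq2k(1-L)L^k\leq2$. By the open mapping theorem, there exist bounded sequences $u_k\in\cH$ and $p_k\in E$ such that $u_k+p_k=f_k$ on $Y$. The polynomials $p_k$ are uniformly bounded on $B$.

Let $v$ be a rescaled limit of $(u_k)$ along $\varepsilon_k=1/k$, $\xi_k=\xi^o$, with $g_k=\mathrm{id}$. For $w_0\in\{w',w''\}$, Lemma \ref{lem:slice} gives
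\[
v(\sigma,w_0,\eta)=\lim_k\tfrac1kf_k(x_k)=\lim_k(w_k-w')(1-\sigma/k)^k=(w_0-w')e^{-\sigma}.
\]
So $v$ vanishes on the slice $w=w'$ and does not vanish on the slice $w=w''$. This contradicts Lemma \ref{lem:unique}. Therefore $\mathcal P$ has infinite codimension.

Lastly, uniform convergence on $K$ implies convergence in $\cC$, and $T\cH$ is closed. A polynomial which is a uniform limit on $K$ of harmonic polynomials thus belongs to $\mathcal P$, and (2) follows.\qed

\section{Three classes of admissible polynomials}\label{sec:classes}
For a polynomial $R$, we denote by $R_j$ its homogeneous component of degree $j$ and by $\|R\|$ the maximum of the absolute values of its coefficients.

\subsection{A condition at infinity}
We say that a real form $F$ \emph{splits} on a real $2$-plane $\Pi\subset\RR^n$ through the origin if $F_{|\Pi}$ is zero or is a product of real linear forms.

\begin{proposition}\label{prop:infinity}
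Let $P$ be a real polynomial of degree $d\geq3$ such that $P_d$ splits on no real $2$-plane. Then $P$ is admissible up to similarity.
\end{proposition}

\begin{proof}
Let us set $F=P_d$, and let $\Pi$ be the plane spanned by the real and imaginary parts of $\xi\in\cN$. The points of the projective line of $\Pi\otimes\CC$ are the $[\xi+w\ov\xi]$ with $w\in\CC\cup\{\infty\}$. Conjugation acts by $w\mapsto1/\ov w$, and the real points are those with $|w|=1$. The $d$ zeros of $F_{|\Pi}$ are stable under conjugation and are not all real. Hence $F$ satisfies (a), and $F^\xi$ has at least $d/2$ zeros, so at least two, in $\ov\DD$.

Let us fix $\xi$. If $F^\xi$ has two zeros in $\DD$, we set $a=0$. Otherwise it has a zero $w_0$ with $|w_0|=1$, and we set $a=sw_0\ov\xi$ with $s>0$ small; the translation by $a$ moves this zero to $(1-s)w_0\in\DD$. In both cases $F(a+x)$ is admissible, according to Remark \ref{rem:open}. So is $t^{-d}P(ta+tx)$ for $t$ large, since it tends to $F(a+x)$.
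\end{proof}

\begin{example}\label{ex:open}
The previous argument shows that a real form splits on no plane if and only if it satisfies (a), so this condition is open. It holds for any definite form. It also holds for
\[
(x_1^2+\dots+x_{n-1}^2)^2-x_n^4,
\]
which has a definite factor and vanishes on no real plane. The forms close to this one change sign, and are in general irreducible.
\end{example}

\subsection{A condition at the first contact}
If $P_d$ splits on some plane, large Lie balls may be of no use. We can then start from a smaller ball satisfying (a), and enlarge it until a new zero enters one of the discs. Recall that $t\Sigma=\{\lambda e\mid e\in S^{n-1},\ |\lambda|=t\}$.

\begin{lemma}\label{lem:contact}
Let $P\in\CC[x]$ and $0<t_0<t_1$. Assume that
\begin{enumerate}
\item $P$ has no zero on $t\Sigma$ for $t_0\leq t<t_1$, and $P(t_0x)$ satisfies \textup{(a)};
\item $P$ has zeros on $t_1\Sigma$, and at each such zero $x$ the gradient $\nabla P(x)$ is a nonzero complex multiple of $x$.
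\end{enumerate}
Then $P(tx)$ is admissible for $t>t_1$ close enough to $t_1$.
\end{lemma}

\begin{proof}
For $\xi\in\cN$, let us set $\varphi(t,w)=P(t(\xi+w\ov\xi))$. By (1) and the argument principle, the number $\nu\geq1$ of zeros of $\varphi(t,\cdot)$ in $\DD$ does not depend on $t\in[t_0,t_1)$.

Assume that $\varphi(t_1,w_0)=0$ with $|w_0|=1$, and write $\nabla P(x)=\mu x$ at the corresponding point $x\in t_1\Sigma$. At $(t_1,w_0)$ we find
\[
w\partial_w\varphi=\tfrac12\mu t_1^2w_0\neq0,\qquad t\partial_t\varphi=\mu t_1^2w_0.
\]
The zero $w_0$ is thus simple, and it belongs to a branch $w(t)$ with $d\log w/d\log t=-2$ at $t=t_1$. For $t$ near $t_1$, this branch lies outside $\ov\DD$ if $t<t_1$, and in $\DD$ if $t>t_1$.

It follows that, for every $\xi$, the polynomial $\varphi(t_1,\cdot)$ is not identically zero, and that none of the $\nu$ zeros in $\DD$ tends to the unit circle when $t$ increases to $t_1$. So $P(t_1x)$ satisfies (a), and the same holds for $P(tx)$ with $t$ near $t_1$. If $\xi$ is chosen so that $\varphi(t_1,\cdot)$ has a zero on the unit circle, then $\varphi(t,\cdot)$ has at least $\nu+1$ zeros in $\DD$ for $t>t_1$ near $t_1$. This gives (b).
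\end{proof}

\begin{proposition}\label{prop:perturb}
Let $q$ be a positive definite quadratic form and let $d\geq3$. There exists $c=c(q,d)>0$ such that $q-1+R$ is admissible up to similarity for any real polynomial $R$ of degree $d$ satisfying
\begin{equation}\label{eq:small}
\|R\|\leq c\,\|R_d\|^{(d-3)/(d-2)}.
\end{equation}
\end{proposition}

\begin{proof}
We first consider $G=q+F$, where $F\neq0$ is a real form of degree $d$. Let $\chi$ be the real function $F/q$ on $S^{n-1}$. We have
\[
G(\lambda e)=\lambda^2q(e)\big(1+\lambda^{d-2}\chi(e)\big).
\]
Let us define $t_1$ by $t_1^{d-2}\max|\chi|=1$. Then $G$ has no zero on $t\Sigma$ for $0<t<t_1$, and it has zeros on $t_1\Sigma$. For $t_0$ small, $t_0^{-2}G(t_0x)$ is close to $q$, hence satisfies (a) (cf.\ Example \ref{ex:open}).

If $\lambda e\in t_1\Sigma$ is a zero of $G$, then $|\chi|$ is maximal at $e$, so $e$ is a critical point of $\chi$. The derivative of $G(\lambda e)$ with respect to $e\in S^{n-1}$ therefore vanishes, that is, $\nabla G(\lambda e)$ is a multiple of $e$. It is nonzero because $\lambda\partial_\lambda G(\lambda e)=(d-2)\lambda^dF(e)\neq0$ at this point. By Lemma \ref{lem:contact}, $G$ is admissible up to similarity.

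The set of real forms $F$ with $\|F\|=1$ is compact. By Remark \ref{rem:open} there exists $c\in(0,1)$ such that any polynomial of degree $\leq d$ at distance at most $2c$ from some $q+F$, with $\|F\|=1$, is admissible up to similarity.

Assume now \eqref{eq:small}, and set $\rho=\|R_d\|^{-1/(d-2)}$. As $\|R_d\|\leq\|R\|$, we have $\rho\geq1/c>1$. Moreover,
\[
\rho^{-2}(q-1+R)(\rho x)=q+\frac{R_d}{\|R_d\|}-\rho^{-2}+\sum_{j<d}\rho^{j-2}R_j.
\]
The last two terms have total norm at most $c^2+\rho^{d-3}\|R\|\leq2c$, hence the result.
\end{proof}

\begin{proposition}\label{prop:trinomial}
Let $F$ be a real form of odd degree $d\geq3$ and let $M=\max_{S^{n-1}}|F|$. If
\begin{equation}\label{eq:Md}
0<M<M_d:=\frac2{d-2}\Big(\frac{d-2}d\Big)^{d/2},
\end{equation}
then $P=x\cdot x-1+F$ is admissible up to similarity.
\end{proposition}

\begin{proof}
The number $M_d$ is the maximum of $(t^2-1)/t^d$ for $t>0$. By \eqref{eq:Md} and Descartes' rule, $\psi(t)=t^2-1-Mt^d$ has exactly two positive zeros $t'<t_1$. They are simple, and $\psi>0$ between them. For $t\in(t',t_1)$ we have $|x\cdot x|>|F(x)-1|$ on $t\Sigma$. Since $x\cdot x=t^2w$ at $x=t(\xi+w\ov\xi)$, Rouch\'e's theorem gives Assumption (1) of Lemma \ref{lem:contact} for any $t_0\in(t',t_1)$.

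As $d$ is odd, $F$ takes the value $-M$ at some $e\in S^{n-1}$, and then $P(t_1e)=0$. Conversely, let $\lambda e\in t_1\Sigma$ be a zero of $P$. We have $\lambda^2=1-\lambda^dF(e)$ and $|\lambda|^2=1+M|\lambda|^d$. The equality case in the triangle inequality gives $-\lambda^dF(e)=Mt_1^d$ and $\lambda^2=t_1^2$. In particular $|F(e)|=M$, so $e$ is a critical point of $F$ on $S^{n-1}$ and $\nabla P(\lambda e)$ is a multiple of $e$. It is nonzero since $\lambda\partial_\lambda P(\lambda e)=t_1\psi'(t_1)\neq0$. Assumption (2) is thus satisfied.
\end{proof}

\section{Application to the Dirichlet problem}
Let $\Omega\subset\RR^n$ be a bounded domain. We say that a square-free real polynomial $P$ \emph{borders} $\Omega$ if, for each irreducible real factor $G$ of $P$, the boundary $\partial\Omega$ contains a nonempty open subset of the manifold $\{x\in\RR^n\mid G(x)=0,\ \nabla G(x)\neq0\}$. Nothing is required of the remaining part of $\partial\Omega$. For instance, an irreducible polynomial borders any bounded component of $\{P\neq0\}$.

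\begin{theorem}\label{th:main}
Let $n\geq3$ and let $P$ be a real polynomial of degree $d\geq3$ which borders $\Omega$. Assume that one of the following holds:
\begin{enumerate}
\item $P_d$ splits on no real $2$-plane;
\item $P=q-1+R$, where $q$ is positive definite and $R$ satisfies \eqref{eq:small};
\item $P=|x|^2-1+F$, where $F$ is a form of odd degree satisfying \eqref{eq:Md}.
\end{enumerate}
Then there exists an open ball $\Omega'\subset\RR^n$ containing $\ov\Omega$ such that the polynomials which coincide on $\partial\Omega$ with a function harmonic on $\Omega'$ form a subspace of infinite codimension in $\CC[x]$.
\end{theorem}

\begin{proof}
By the propositions of \S\ref{sec:classes}, $P$ is admissible up to similarity. Let $K\subset X$ be given by Theorem \ref{th:criterion}.

Each irreducible real factor $G$ of $P$ has a real zero where $\nabla G\neq0$, and is therefore irreducible over $\CC$. The normalization $\pi:Z_G\to\{G=0\}$ is then a finite map from a connected normal space. Let us choose a point $x_G$ of the open piece of $\{G=0\}\cap\RR^n$ contained in $\partial\Omega$, and a connected relatively compact open set $V_G\subset Z_G$ containing $\pi^{-1}(K\cup\{x_G\})$. We fix $\rho$ such that $\rho B$ contains $\ov\Omega$ and all the sets $\pi(V_G)$, and we set $\Omega'=\{x\in\RR^n\mid|x|<\rho\}$.

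Let $u$ be harmonic on $\Omega'$ and equal to a polynomial $p$ on $\partial\Omega$. It is classical that a harmonic function on the real ball of radius $\rho$ extends holomorphically to $\rho B$ (cf.\ \cite{ACL,Morimoto}). The function $u-p$ vanishes on the real points of $\{G=0\}$ near $x_G$, hence on its complex points near $x_G$. By the identity theorem on $V_G$, it vanishes on $\pi(V_G)$. So $u=p$ on $K$. The Taylor polynomials of $u$ are harmonic and converge to $u$ uniformly on $K$. Theorem \ref{th:criterion}(2) gives the conclusion.
\end{proof}

\begin{corollary}
Under the same assumptions, some real polynomial datum on $\partial\Omega$ has no entire harmonic solution. In particular, both forms of the Khavinson--Shapiro conjecture hold for these domains. Moreover, the Fischer operator $f\mapsto\Delta(Pf)$ has an infinite dimensional cokernel on $\CC[x]$.
\end{corollary}

\begin{proof}
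The first assertion follows from the theorem by taking real and imaginary parts. Since $\Delta$ is onto on $\CC[x]$, the cokernel of the Fischer operator is isomorphic to $\CC[x]/(\ker\Delta+(P))$, and Theorem \ref{th:criterion}(2) applies.
\end{proof}

\begin{example}
Let $P=|x|^2-1+s\,x_1x_2x_3$ with $0<|s|<2$, and let $\Omega$ be the component of the origin in $\{P<0\}$. Here $M=|s|/3\sqrt3<M_3=2/3\sqrt3$, so $\Omega$ is bounded. The polynomial $P$ is irreducible, as its discriminant with respect to $x_1$ is not a square (set $x_3=0$). The datum $|x|^2$ has the polynomial solution $1-s\,x_1x_2x_3$, and consequently every datum of degree at most two has a polynomial solution. Nevertheless, Theorem \ref{th:main}(3) applies.

More generally, let $R$ be any real harmonic polynomial of degree at least three. Then Theorem \ref{th:main}(2) applies to $|x|^2-1+\varepsilon R$ for all small $\varepsilon\neq0$ such that this polynomial is irreducible, and again the datum $|x|^2$ has a polynomial solution.
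\end{example}

\begin{remark}\label{rem:limits}
The proof of Theorem \ref{th:main} applies to any polynomial which borders $\Omega$ and is admissible up to similarity. We do not know whether every polynomial of degree at least three defining a bounded domain has this property, even near an ellipsoid when \eqref{eq:small} fails. Without Assumption (2) of Lemma \ref{lem:contact}, a disc may lose its only zero when the Lie ball grows. A proof of the conjecture along these lines would presumably require exhausting domains more flexible than Lie balls. For entire data it would also have to treat boundaries which are not algebraic.
\end{remark}

\end{document}
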